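\documentclass[amsmath,amssymb,pra]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Unitary transfer of entanglement in logarithmic time in static arrays of dipolarly coupled two-level atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study identical two-level atoms held at fixed positions and coupled by the full dipole-dipole interaction, with no local fields and no time-dependent control. We prove that a suitable three-dimensional arrangement with a fixed minimum spacing transfers entanglement over a distance $L$, with any prescribed fidelity below one, in a time of order $\log L$. An isolated pair needs a time of order $L^3$, and any chain needs at least order $L$. No arrangement can move an excitation faster than logarithmically. We also show that the accuracy required of the atomic positions grows only as $\log L$.
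\end{abstract}

\maketitle

\section{Introduction}

Entanglement shared by two parts of a multipartite system need not stay with those parts. If each of them interacts with a further subsystem, the free evolution can hand the correlations over to a new pair, with no measurement and no external drive. Such a mechanism is attractive for quantum information processing because nothing has to be done once the system is assembled. Its usefulness depends on how the transfer time grows with the distance.

Messina, Napoli and Messina \cite{Messina} solved a basic example. Four identical two-level atoms form two distant couples $(A_1,A_2)$ and $(A_3,A_4)$, each bound by a dipole-dipole coupling $\eta$. An entangled state of $(A_2,A_3)$ then passes periodically to $(A_1,A_4)$, first at the time $\pi/2\eta$. This time grows as the cube of the distance $L$ between the atoms of a couple.

Intermediate atoms speed up the transfer \cite{Bose,Christandl}, and static arrays with unmodified long-range couplings have been studied for this purpose \cite{Kay,Gualdi,Hermes,Nelmes}. Dipolar chains with numerically adjusted positions and local fields reach perfect transfer in a time linear in their length \cite{Nelmes}. In three dimensions, couplings \emph{bounded} by $1/r^3$ allow a time of order $\log L$. This was obtained first with time-dependent control \cite{Eldredge,Tran}. Yuan \emph{et al.} \cite{Yuan}, in the work closest to ours, then obtained it with a time-independent Hamiltonian in which each coupling is chosen freely below the bound. Their couplings are uniform between consecutive blocks of atoms and zero otherwise. For couplings that follow a power law exactly they give another protocol, which they note is not optimal.

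Here we show that the logarithmic time needs neither control nor engineered couplings. We use only the ingredients of Ref.~\cite{Messina}, namely identical atoms at rest and their dipolar exchange, and we keep the coupling of every pair. By choosing the positions alone, we obtain transfer over the distance $L$ with error probability at most $\varepsilon$ in a time
\begin{equation}\label{time}
t_0\le C\left(\varepsilon^{-1}\log L+\varepsilon^{-5}\right),
\end{equation}
where $C$ is an absolute constant. The dependence on $L$ is optimal.

Three ideas are borrowed. Blocks of geometrically growing size come from Refs.~\cite{Eldredge,Tran,Yuan}, a self-similar row of resonant spheres is the nanolens of Li, Stockman and Bergman \cite{Li}, and weakly coupled end sites are a standard device \cite{Wojcik,Yuan}. The new difficulty is that the unwanted couplings cannot be removed. They give each large block a dense set of internal modes around the working frequency, and they connect all blocks to each other. We must keep the resulting errors from accumulating over $\log L$ blocks.

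Section \ref{Model} introduces the model, builds the array and finds two approximate eigenstates. Section \ref{Dyn} derives the transfer of entanglement and the matching lower bound. The last Section deals with position errors and with the limits of the result.

\section{The atomic array and its hamiltonian model}\label{Model}

Consider identical two-level atoms with ground state $|-\rangle$, excited state $|+\rangle$, transition frequency $\omega$ and spontaneous emission rate $\Gamma_0$. All transition dipoles point along the third axis, and no two atoms are closer than $a$. We set $\hbar=1$ and measure lengths in units of $a$. Frequencies are measured in units of $3\Gamma_0c_0^3/4\omega^3a^3$, where $c_0$ is the speed of light. An \emph{array} is thus a finite set $X\subset\mathbb{R}^3$ whose points are at mutual distance at least $1$. Its near-field Hamiltonian is \cite{Lehmberg}
\begin{equation}\label{H}
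H=\frac{\omega}{2}\sum_{x\in X}\sigma_z^{(x)}+\sum_{\{x,y\}\subset X}J(x-y)\bigl(\sigma_+^{(x)}\sigma_-^{(y)}+\mathrm{h.c.}\bigr),\qquad J(\mathbf r)=\frac{1-3\cos^2\alpha}{|\mathbf r|^3},
\end{equation}
where $\alpha$ is the angle between $\mathbf r$ and the third axis. (The angular factor is printed as $1-\cos^2\alpha$ in Ref.~\cite{Messina}, where its form plays no role.)

The first sum commutes with the second, and we remove it by passing to the rotating frame. The state with all atoms in $|-\rangle$ is then stationary. Let $|x\rangle$ be the state in which only the atom at $x$ is excited. On these states $H$ acts as the real symmetric matrix $J_X$ with entries $J(x-y)$ and zero diagonal.

Below, $C$ and $c$ denote positive constants that may change from line to line. They, and the constants implied by $O(\cdot)$, never depend on $L$, $\varepsilon$, or the parameters $T$ and $n$ introduced later. We often use that a ball of radius $\rho\ge1$ holds at most $C\rho^3$ points of an array.

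An excitation spread evenly over $\ell^3$ atoms has a transition dipole of order $\ell^{3/2}$. Two such groups at a distance of order $\ell$ therefore have a coupling independent of $\ell$. We shall join two atoms by a row of groups whose sizes first grow and then shrink geometrically. Small and large groups need different constructions, which we give first.

\medskip\noindent\textit{Small clusters.}
We claim that for every even $M\ge2$ and every real $h$ with $|h|\le c$ there are an array $Y=-Y$ of $3M$ points and a real even function $u$ on $Y$ such that
\begin{equation}\label{cluster}
(J_Yu)(y)=h,\quad |u(y)|\le C,\quad |y|\le C(M\log M)^{1/3}\quad(y\in Y),\qquad \sum_{y\in Y}u(y)=M.
\end{equation}

Start from three atoms at $(0,0,0)$, $(\zeta,0,1)$ and $(0,0,1)$. Their coupling matrix $A(\zeta)$ has entries
\begin{equation}
A_{12}=\frac{\zeta^2-2}{(\zeta^2+1)^{5/2}},\qquad A_{13}=-2,\qquad A_{23}=\zeta^{-3}.
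\end{equation}
At $\zeta=\sqrt2$ its kernel is spanned by $v\propto(2^{-3/2},2,0)$, which we normalize by $\sum_iv_i=1$. The map $(\zeta,w)\mapsto(A(\zeta)w,\sum_iw_i)$ from $\mathbb{R}^4$ to $\mathbb{R}^4$ has an invertible differential at $(\sqrt2,v)$. Indeed, suppose $\delta\zeta\,A'v+A\,\delta w=0$ and $\sum_i\delta w_i=0$. Since $v^{\mathsf T}A'v=2v_1v_2A_{12}'\ne0$, multiplication by $v^{\mathsf T}$ gives $\delta\zeta=0$. Then $\delta w\propto v$, and so $\delta w=0$. By the inverse function theorem, for $b\in\mathbb{R}^3$ with $|b|_\infty\le2c$ there are continuous $\zeta(b)$ and $w(b)$, close to $\sqrt2$ and $v$, with $A(\zeta)w=b$ and $\sum_iw_i=1$.

Place $M/2$ such triples, with parameters $b_i$, at distinct sites of the grid $\Lambda\{1,\dots,\lceil M^{1/3}\rceil\}^3$. Add their images under $y\mapsto-y$, with the same amplitudes $w(b_i)$. These amplitudes define $u$. On the $i$-th triple $J_Yu=b_i+e_i$, where $e_i$ comes from the other triples and $|e_i|_\infty\le C\Lambda^{-3}\log M$. Take $\Lambda$ to be a large constant times $(\log M)^{1/3}$, so that $|e_i|_\infty\le c$. The continuous map $b_i\mapsto h(1,1,1)-e_i$ then sends the cube $\max_i|b_i|_\infty\le2c$ into itself. By Brouwer's theorem it has a fixed point, which proves eq.~\eqref{cluster}.

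\medskip\noindent\textit{A continuous ball.}
The logarithm in eq.~\eqref{cluster} makes these clusters too dilute at large scales, where we shall use balls cut from a lattice. Let $B$ be the unit ball, and let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure on $B$. Define
\begin{equation}
(Kf)(\xi)=\mathrm{p.v.}\!\int_BJ(\xi-\xi')f(\xi')\,d^3\xi'=-\partial_3^2\int_B\frac{f(\xi')}{|\xi-\xi'|}\,d^3\xi'-\frac{4\pi}{3}f(\xi).
\end{equation}
This operator is bounded and self-adjoint, being the compression to $B$ of the Fourier multiplier $4\pi(k_3^2/|k|^2-1/3)$. Since the potential of $f=1$ is $2\pi(1-|\xi|^2/3)$, we have $K1=0$.

We use the classical fact, familiar from magnetostatic modes \cite{Walker}, that $K$ maps polynomials to polynomials without raising the degree. To see it, write a polynomial as a sum of terms $|\xi|^{2k}p(\xi)$ with $p$ harmonic and homogeneous. Inside $B$, the potential of such a term is a combination of $|\xi|^{2k+2}p$ and $p$.

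Let $\mathcal V_l$ be the space of polynomials of degree at most $l$ that are orthogonal to all polynomials of degree less than $l$, and let $\Pi_l$ project onto it. Then $K$ preserves $\mathcal V_l$, and $\dim\mathcal V_l\le(l+1)^2$. We call $\beta>0$ \emph{nonresonant} if
\begin{equation}\label{nonres}
\|(1+K/\beta)^{-1}p\|\le4(l+1)^4\|p\|\qquad\text{for all }l\ge1,\ p\in\mathcal V_l.
\end{equation}
Every interval $[\beta_0,2\beta_0]$ contains a nonresonant value. In fact, each eigenvalue of $K$ on $\mathcal V_l$ excludes a set of length at most $\beta_0(l+1)^{-4}$, and the total excluded length is at most $\beta_0\sum_{l\ge1}(l+1)^{-2}<\beta_0$.

We also need the set
\begin{equation}
\mathcal F=\bigl\{f\in L^2(B):\ \Pi_0f=0,\ \|\Pi_lf\|\le2^{-l}\text{ for }l\ge1\bigr\},
\end{equation}
which is convex and compact. Kellogg's inequality \cite{Kellogg} states that $\sup_B|\nabla p|\le l^2\sup_B|p|$ for a real polynomial of degree at most $l$. Hence $|p|$ exceeds half its maximum on a volume at least $cl^{-6}$, which gives $\sup_B|p|\le Cl^3\|p\|$. Summing over $l$, we see that the functions in $\mathcal F$ and their gradients are bounded by an absolute constant.

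\medskip\noindent\textit{A lattice ball.}
A nonresonant frequency shift can be produced by stretching the lattice. For $\tau\ge1$ let $\mathcal L_\tau=\mathbb{Z}^2\times\tau\mathbb{Z}$, and let $Q$ be its rectangular cell centered at the origin. The Lorentz local-field constant of this lattice is
\begin{equation}\label{beta}
\beta(\tau)=\sum_{y\in\mathcal L_\tau\setminus\{0\}}\Bigl[\tau J(y)-\int_{y+Q}J\Bigr]-\mathrm{p.v.}\!\int_QJ.
\end{equation}
The terms are $O(|y|^{-4})$, locally uniformly in $\tau$, so $\beta(\tau)$ is continuous.

Fix $\tau$, and let $f$ and $\nabla f$ be bounded on $B$. For a lattice point $x$ at depth $\rho-|x|\ge4\tau$ in the ball of radius $\rho$, we claim that
\begin{equation}\label{lattice}
\tau\sum_{\substack{y\in\mathcal L_\tau,\ y\ne x\\|y|\le\rho}}J(x-y)f(y/\rho)=\bigl(Kf+\beta(\tau)f\bigr)(x/\rho)+O\Bigl(\frac1{\rho-|x|}+\frac{\log\rho}{\rho}\Bigr).
\end{equation}
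Extend $f$ outside $B$ as a Lipschitz function, and compare the sum with the integral over the union of the cells $y+Q$ with $|y|\le\rho$. Split $f(w/\rho)$ into the constant $f(x/\rho)$ and the remainder. By eq.~\eqref{beta}, the constant gives the difference $\beta(\tau)f(x/\rho)$, up to a tail of the series of size $O(1/(\rho-|x|))$. For the remainder, the integrand is $O(\rho^{-1}|w-x|^{-2})$ and its gradient is $O(\rho^{-1}|w-x|^{-3})$, so the cell errors add up to $O(\rho^{-1}\log\rho)$. Finally, the union of the cells differs from the ball only within the shell $\bigl||w|-\rho\bigr|\le\tau$. The integral of $|w-x|^{-3}$ over this shell is $O(1/(\rho-|x|))$. This proves eq.~\eqref{lattice}.

Taking $x=0$ and $f=1$ gives $\beta(\tau)/\tau=\lim_{\rho\to\infty}\sum_{0<|y|\le\rho}J(y)$. Thus $\beta(1)=0$ by cubic symmetry. For general $\tau$, the plane $y_3=0$ contributes at least $4$ to this sum. A plane at height $z\ne0$ contributes the integral of $J$ over the corresponding disc, which equals $-2\pi(1-z^2/\rho^2)/\rho$, up to an error $O(z^{-2}+\rho^{-2})$ uniform in $\tau$. There are at most $2\rho/\tau$ such planes. Hence $\beta(\tau)/\tau\ge4-4\pi/\tau-C/\tau^2$, which is positive for large $\tau$. By continuity, every sufficiently small $\beta>0$ equals $\beta(\tau)$ for some $\tau$.

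\medskip\noindent\textit{The row of nodes.}
We shall fix a large ratio $q\ge3$ and then a small nonresonant $\beta=\beta(\tau)$, both absolute constants. Let $T$ be sufficiently large, and let $n\le T$ be a positive integer with $n\equiv3\pmod4$. For $j=-n,\dots,n$ put
\begin{equation}
\ell_j=T^{1/3}q^{\,n-|j|},\qquad\gamma_j=\frac{3\pi}{4}j.
\end{equation}
To each $j$ we attach a \emph{node} of radius $\rho_j$ and a real measure $m_j$ of total mass $1$ on it.
\begin{itemize}
\item The nodes $j=-n$ and $j=n$ are single atoms, the sender $s$ and the receiver $r$. Here $\rho_j=0$ and $m_j$ is a point mass.
\item If $|j|<n$ and $\ell_j\le T^3$, the node is a cluster \eqref{cluster} with $M_j=2\lceil\ell_j^3T^{-3/4}\rceil$ and $h_j=M_j/\ell_j^3$. The measure $m_j$ gives the weight $u_j(y)/M_j$ to the point $y$. There are $O(\log T)$ clusters, and their radii obey $\rho_j\le C\ell_jT^{-1/4}(\log T)^{1/3}$.
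\item If $\ell_j>T^3$, the node is a ball of volume $\beta\ell_j^3$, and $m_j$ is its uniform measure. For now we treat it as continuous.
\end{itemize}
For large $T$ we have $h_j\le c$, and every node has $\rho_j\le\beta^{1/3}\ell_j$.

The unknowns of the construction are numbers $\lambda_j\in[1,3]$ for $|j|<n$, numbers $g_j\in[1,2]$ for $-n\le j<n$, and a profile $f_j\in\mathcal F$ for each ball. We set $\lambda_{\pm n}=1$, and $f_j=0$ on the other nodes. A function on a ball is identified with a function on $B$ through $\xi=y/\rho_j$. We impose the symmetry
\begin{equation}\label{sym}
\lambda_{-j}=\lambda_j,\qquad g_{-j-1}=g_j,\qquad f_{-j}(\xi)=\overline{f_j(-\xi)}.
\end{equation}
The unknowns then range over a nonempty compact convex set. The centers $x_j$ of the nodes are placed in order on the first axis, with
\begin{equation}
x_0=0,\qquad|x_{j+1}-x_j|^3=\frac{d_jd_{j+1}}{g_j},\qquad d_j=(\lambda_j\ell_j^3)^{1/2}.
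\end{equation}

Let $\mu_j$ be the measure $d_je^{i\gamma_j}(1+f_j)m_j$ translated to $x_j$. It represents the excitation amplitude on node $j$. We define the rescaled field of the other nodes, the mutual couplings and the currents by
\begin{equation}\begin{split}
F_j(y)&=d_je^{-i\gamma_j}\sum_{k\ne j}\int J(x_j+y-w)\,d\mu_k(w),\\
W_{jk}&=\iint J(w-w')\,d\overline{\mu_j}(w)\,d\mu_k(w')=\overline{W_{kj}},\qquad I_j=\mathrm{Im}\sum_{i\le j<k}W_{ik}.
\end{split}\end{equation}

To estimate them, note that each gap $|x_{i+1}-x_i|$ is within a factor $2$ of $(\ell_i\ell_{i+1})^{1/2}$. For $j<k$ let $\ell_*=\max_{j\le i\le k}\ell_i$. Then $|x_j-x_k|\ge\ell_*/2\sqrt q$ and $\ell_j\ell_k=\ell_*^2q^{-(k-j)}$. With $\kappa=q^{1/2}\beta^{1/3}$, it follows that
\begin{equation}\label{geom}
G_{jk}\equiv\frac{d_jd_k}{|x_j-x_k|^3}\le24\,q^{-\frac32(|k-j|-1)},\qquad G_{j,j+1}=g_j,\qquad\frac{\rho_j+\rho_k}{|x_j-x_k|}\le4\kappa.
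\end{equation}
For small $\kappa$, the coupling between any point of node $j$ and any point of node $k$ is $|x_j-x_k|^{-3}(1+O(\kappa))$. The measures $m_j$ and $(1+f_j)m_j$ have mass $1$ and bounded total variation. Summing with the help of eq.~\eqref{geom}, we obtain
\begin{equation}\label{est1}\begin{split}
\int F_j\,dm_j&=g_je^{3\pi i/4}+g_{j-1}e^{-3\pi i/4}+O(\kappa+q^{-3/2})\qquad(|j|<n),\\
I_j&=g_j/\sqrt2+O(\kappa+q^{-3/2}).
\end{split}\end{equation}

Next, $J$ extends to a bounded holomorphic function on the complex ball of radius $1/4$ around $(1,0,0)$. By homogeneity and eq.~\eqref{geom}, the field $F_j$ on a ball node is holomorphic and bounded for complex $|\xi|\le1/32\kappa$. By Cauchy's estimates it differs on $B$ from its Taylor polynomial of degree $l-1$ by at most $C(32\kappa)^l$. Since $\Pi_l$ annihilates that polynomial,
\begin{equation}\label{est2}
\|\Pi_lF_j\|\le C(32\kappa)^l\qquad(l\ge1).
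\end{equation}
The constants in eqs.~\eqref{est1} and \eqref{est2} do not depend on $q$ or $\beta$.

\medskip\noindent\textit{A stationary current.}
Consider the map
\begin{equation}\label{map}
g_j\mapsto g_j+\sqrt2\,(1-I_j),\qquad\lambda_j\mapsto-\mathrm{Re}\int F_j\,dm_j,\qquad f_j\mapsto-\frac1{\lambda_j}\sum_{l\ge1}(1+K/\beta)^{-1}\Pi_lF_j.
\end{equation}
Up to $O(\kappa+q^{-3/2})$, the new $g_j$ equals $\sqrt2$ and the new $\lambda_j$ lies in $[\sqrt2,2\sqrt2]$. By eqs.~\eqref{nonres} and \eqref{est2}, the $l$-th component of the new $f_j$ has norm at most $C(l+1)^4(32\kappa)^l$. We now fix $q$ large, and then $\beta$ small, so that the new values lie in $[1,2]$, $[1,3]$ and $\mathcal F$. This choice does not depend on $n$ or $T$.

The map is continuous, because the series in eq.~\eqref{map} converges uniformly in the unknowns. It preserves eq.~\eqref{sym}, because that symmetry gives $F_{-j}(y)=\overline{F_j(-y)}$ and $I_{-j-1}=I_j$, and $K$ commutes with inversion and conjugation. By Schauder's theorem the map has a fixed point, which we use from now on.

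At the fixed point all the currents $I_j$ equal $1$. For $|j|<n$ this gives
\begin{equation}
0=I_j-I_{j-1}=\mathrm{Im}\sum_{k\ne j}W_{jk}=\mathrm{Im}\int(1+\overline{f_j})F_j\,dm_j.
\end{equation}
On a ball, $\int\overline{f_j}F_j\,dm_j=-\lambda_j\langle f_j,(1+K/\beta)f_j\rangle$ is real. Hence $\int F_j\,dm_j$ is real at every interior node. Using $K1=0$, we arrive at the exact relations
\begin{equation}\label{exact}
\lambda_j+\int F_j\,dm_j=0\quad\text{on clusters},\qquad\lambda_j(1+K/\beta)(1+f_j)+F_j=0\quad\text{on balls}.
\end{equation}
At the ends, $I_{n-1}=-\mathrm{Im}\,F_n(0)$, so that
\begin{equation}\label{ends}
F_n(0)=\nu-i,\qquad F_{-n}(0)=\nu+i,
\end{equation}
with $\nu$ real and $|\nu|\le C$. These relations include all the internal modes of the balls and all the couplings between distant nodes. For this reason neither produces an error that grows with $n$.

\medskip\noindent\textit{Two approximate eigenstates.}
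We now fill each ball with atoms at the points $x_j+y$, where $y\in\mathcal L_\tau$ and $|y|\le\rho_j$. For large $T$, these atoms together with the clusters and the two ends form an array $X$. Define a vector $\Psi$ on $X$ as follows. On the ends and the clusters, its components are the weights of $\mu_j$. On a ball,
\begin{equation}
\Psi(x_j+y)=\frac{\tau d_je^{i\gamma_j}}{\beta\ell_j^3}\bigl(1+f_j(y/\rho_j)\bigr).
\end{equation}
The squared norm of $\Psi$ is $O(1)$ on a ball and $O(d_j^2/M_j)=O(T^{3/4})$ on a cluster. Since $d_{\pm n}=\sqrt T$,
\begin{equation}\label{Psi}
\Psi=\sqrt T\bigl(e^{-i\gamma_n}|s\rangle+e^{i\gamma_n}|r\rangle\bigr)+\Psi',\qquad\|\Psi'\|^2\le C(n+T^{3/4}\log T).
\end{equation}

We next compute $J_X\Psi$. Replacing a ball $k$ by its lattice points is a Riemann-sum approximation, which changes $F_j$ for $j\ne k$ by $O(G_{jk}/\rho_k)$. Every ball has $\rho_k\ge cT^3$. At an atom of node $j$ we therefore have
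\begin{equation}\label{bracket}
(J_X\Psi)(x_j+y)=\frac{e^{i\gamma_j}}{d_j}\bigl[S_j(y)+F_j(y)+O(T^{-3})\bigr],
\end{equation}
where $S_j$ is the contribution of node $j$ itself. At the ends $S_j=0$.

On a cluster, eq.~\eqref{cluster} gives $S_j=d_j^2h_j/M_j=\lambda_j$. By eq.~\eqref{exact} and the bound $|\nabla F_j|\le C/\ell_j$, we get $S_j+F_j=O(\rho_j/\ell_j)$. As $3M_j/d_j^2=O(T^{-3/4})$, each cluster contributes $O(T^{-5/4}(\log T)^{2/3})$ to $\|J_X\Psi\|^2$.

On a ball, eqs.~\eqref{lattice} and \eqref{exact} show that $S_j+F_j$ is of the size of the error in eq.~\eqref{lattice} at depth $4\tau$ or more. At smaller depth it is $O(\log\rho_j)$, by summing absolute values. Each layer of unit thickness holds $O(\rho_j^2)$ atoms, and $d_j^2\ge\rho_j^3$. Each ball therefore contributes $O(\rho_j^{-1}\log^2\rho_j+T^{-6})=O(T^{-3}\log^2T)$.

There are $O(\log T)$ clusters and at most $2T$ balls. Together with eq.~\eqref{ends}, this gives
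\begin{equation}\label{JPsi}
J_X\Psi=\frac{e^{-i\gamma_n}(\nu+i)|s\rangle+e^{i\gamma_n}(\nu-i)|r\rangle}{\sqrt T}+\Psi'',\qquad\|\Psi''\|^2\le CT^{-5/4}\log^2T.
\end{equation}
Since $J_X$ is real, we may separate real and imaginary parts. Our choice of $n$ gives $\cos\gamma_n=\sin\gamma_n=\pm1/\sqrt2$. Put
\begin{equation}
\psi_+=\frac{\mathrm{Re}\,\Psi}{\sqrt{2T}\cos\gamma_n},\qquad\psi_-=-\frac{\mathrm{Im}\,\Psi}{\sqrt{2T}\sin\gamma_n},\qquad\delta^2=\frac nT+\frac{\log^2T}{T^{1/4}}.
\end{equation}
Equations \eqref{Psi} and \eqref{JPsi} then become
\begin{equation}\label{quasi}
\Bigl\|\psi_\pm-\frac{|s\rangle\pm|r\rangle}{\sqrt2}\Bigr\|\le C\delta,\qquad\Bigl\|\Bigl(J_X-\frac{\nu\pm1}{T}\Bigr)\psi_\pm\Bigr\|\le\frac{C\delta}{T}.
\end{equation}
The two end atoms thus behave as an isolated pair with coupling $1/T$, although their distance grows exponentially with $n$.

\section{Unitary transfer of entanglement in logarithmic time}\label{Dyn}

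Suppose first that only the sender is excited at $t=0$. For any vector $\psi$, real $E$ and $t\ge0$, Duhamel's formula gives $\|(e^{-iJ_Xt}-e^{-iEt})\psi\|\le t\|(J_X-E)\psi\|$. Applying it to $\psi_\pm$ and using eq.~\eqref{quasi}, we find
\begin{equation}\label{evol}
\Bigl\|e^{-iJ_Xt}|s\rangle-e^{-i\nu t/T}\Bigl(\cos\frac tT\,|s\rangle-i\sin\frac tT\,|r\rangle\Bigr)\Bigr\|\le C\delta\Bigl(1+\frac tT\Bigr).
\end{equation}

Now let $L\ge2$ and $0<\varepsilon<1$ be given, and take $T=C_0(\varepsilon^{-1}\log L+\varepsilon^{-5})$ with $C_0$ large. The distance $L'$ from $s$ to $r$ lies between $c_1T^{1/3}q^n$ and $C_1T^{1/3}q^n$, for absolute constants $c_1>0$ and $C_1\ge1$. Choose the largest positive $n\equiv3\pmod4$ such that $C_1T^{1/3}q^n\le L$. Then $n\le\log L\le T$ and $1\le L/L'\le C$. Moreover $\delta^2\le\varepsilon/C_0+CT^{-1/5}$, so $\delta^2/\varepsilon$ is as small as we wish once $C_0$ is large.

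Dilate the array by the factor $L/L'$. The distance from $s$ to $r$ becomes exactly $L$, and all times are multiplied by $(L/L')^3$. With $t_0=\frac\pi2T(L/L')^3$ and a suitable real $E$, eq.~\eqref{evol} gives, for all $t\ge0$,
\begin{equation}\label{osc}
\Bigl\|e^{-iJ_Xt}|s\rangle-e^{-iEt}\Bigl(\cos\frac{\pi t}{2t_0}\,|s\rangle-i\sin\frac{\pi t}{2t_0}\,|r\rangle\Bigr)\Bigr\|\le\frac{\sqrt\varepsilon}{2}\Bigl(1+\frac t{t_0}\Bigr).
\end{equation}
If no such $n$ exists, then $L^3\le CT$, and two bare atoms on the first axis satisfy eq.~\eqref{osc} with no error and $t_0=\pi L^3/2$. In both cases $t_0$ obeys eq.~\eqref{time}. By eq.~\eqref{geom}, all atoms lie in the ball that has the segment from $s$ to $r$ as a diameter. Their number is thus $O(L^3)$.

To transfer entanglement, take $k$ copies of this array, displaced by consecutive multiples of a distance $R\ge2L$ along the second axis. Prepare the $k$ senders in an arbitrary state $|\chi\rangle$, which may also be entangled with an external system. All the other atoms start in $|-\rangle$.

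Without the couplings between different copies, the evolution of these states is a tensor product of $k$ isometries. At $t_0$, each is within $\sqrt\varepsilon$ of the map that moves the sender's state to the receiver and applies the known phase gate $Z=|-\rangle\langle-|-ie^{-iEt_0}|+\rangle\langle+|$. The couplings of any one atom to all the other copies have absolute sum at most $CL^3\sum_{m\ge1}(mR)^{-3}$. On states with at most $k$ excitations, these terms of $H$ therefore have norm at most $Ck(L/R)^3$. For the full Hamiltonian, Duhamel's formula now gives
\begin{equation}\label{multi}
\Bigl\|e^{-iHt_0}|\chi\rangle_{\rm senders}|-\cdots-\rangle-\bigl(Z^{\otimes k}|\chi\rangle\bigr)_{\rm receivers}|-\cdots-\rangle\Bigr\|\le k\sqrt\varepsilon+Ck\,t_0\Bigl(\frac LR\Bigr)^3.
\end{equation}
The second term is at most the first as soon as $R\ge CL(t_0/\sqrt\varepsilon)^{1/3}$.

The setting of Ref.~\cite{Messina} corresponds to $k=2$, with senders $A_2,A_3$ and receivers $A_1,A_4$. Up to a global phase and the error in eq.~\eqref{multi}, these four atoms undergo
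\begin{equation}\label{four}
\cos\theta\,|{-}{+}{-}{-}\rangle+e^{i\varphi}\sin\theta\,|{-}{-}{+}{-}\rangle\ \longrightarrow\ \cos\theta\,|{+}{-}{-}{-}\rangle+e^{i\varphi}\sin\theta\,|{-}{-}{-}{+}\rangle,
\end{equation}
and the auxiliary atoms are left in their ground state. By eq.~\eqref{osc}, the entanglement keeps oscillating between the two pairs with period $2t_0$. The norm error grows at most linearly with the number of periods.

The initially entangled atoms may also be close to each other, if only one of the two states is to travel. Take a single array, and put a partner atom on its axis at a distance $D\ge1$ behind $s$. Its couplings to the array have squared sum $O(D^{-3})$. On states with at most two excitations they form a perturbation of norm $O(D^{-3/2})$. The choice $D=C(t_0/\sqrt\varepsilon)^{2/3}$ thus adds at most $\sqrt\varepsilon$ to the error. At fixed $\varepsilon$, entanglement prepared over a distance $O((\log L)^{2/3})$ is stretched to the distance $L+D$ in a time $O(\log L)$.

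It remains to ask whether another geometry could be faster. We bound the growth of a function of the position, in the spirit of the free-particle bounds of Ref.~\cite{Tran}. Take any array with $s$ at the origin. Allow any single-excitation Hamiltonian $\mathsf h(t)$ with $|\mathsf h_{xy}(t)|\le2|x-y|^{-3}$ for $x\ne y$ and an arbitrary diagonal. Write $[x]=1+|x|$, and let $\Omega$ be the operator of multiplication by $\log[x]$. We claim that
\begin{equation}\label{schur}
\sum_{y\ne x}\frac{\bigl|\log[x]-\log[y]\bigr|}{|x-y|^3}\,[y]^{-3/2}\le C[x]^{-3/2}.
\end{equation}
If $|x-y|\le[x]/2$, then $[y]\ge[x]/2$ and the numerator is at most $2|x-y|/[x]$. These terms obey the bound, because the sum of $|x-y|^{-2}$ over them is $O([x])$. For the other terms, $|x-y|\ge\max([x],[y])/3$. The shell $2^m\le[y]/[x]<2^{m+1}$, with $m\in\mathbb Z$, holds $O(2^{3m}[x]^3)$ atoms. It contributes at most $C(|m|+1)2^{-3|m|/2}[x]^{-3/2}$, and summing over $m$ proves eq.~\eqref{schur}.

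By Schur's test, eq.~\eqref{schur} implies $\|\mathsf h\Omega-\Omega\mathsf h\|\le C$. Starting from $|s\rangle$ we thus have $\langle\Omega\rangle_t\le Ct$. If the excitation is found at a distance $L$ or more with probability $P$, then $\langle\Omega\rangle_t\ge P\log(1+L)$, and so
\begin{equation}\label{lower}
t\ge cP\log(1+L).
\end{equation}

The same argument with $|x|$ in place of $\log[x]$, using row sums to bound the norm, gives
\begin{equation}\label{lower2}
t\ge\frac{PL}{2\max_x\sum_{y\ne x}|x-y|^{-2}}.
\end{equation}
For $N$ atoms the denominator is $O(1)$ on a line, $O(\log N)$ in a plane and $O(N^{1/3})$ in space. Every collinear array therefore needs a time of order at least $L$. A logarithmic time requires $N\ge c(L/\log L)^3$, so our number of atoms is optimal up to logarithmic factors.

We have thus established the following result.

\begin{theorem}
For every $L\ge2$ and $0<\varepsilon<1$ there is an array of $O(L^3)$ identical atoms, containing two atoms $s$ and $r$ at distance $L$, whose evolution under the Hamiltonian \eqref{H} obeys eq.~\eqref{osc} with $t_0\le C(\varepsilon^{-1}\log L+\varepsilon^{-5})$. An excitation of $s$ is found on $r$ at the time $t_0$ with probability at least $1-\varepsilon$, and $k$ copies of the array transfer any entangled state of $k$ atoms according to eq.~\eqref{multi}. Conversely, in every array, moving a single excitation from one atom over the distance $L$ with probability $P$ takes a time at least $cP\log(1+L)$. The constants $C$ and $c$ are absolute.
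\end{theorem}

\section{Discussion and concluding remarks}

The array was fixed through a nonresonance condition and two fixed-point arguments, so one may fear that it is very sensitive to its geometry. Suppose that every atom is displaced in an arbitrary direction by at most $\Delta\le1/4$. Each coupling changes by at most $C\Delta|x-y|^{-4}$, and this is summable in three dimensions. The norm of $J_X$'s perturbation is therefore at most $C\Delta$, whatever the number of atoms. For the displaced array $\widetilde X$ we obtain
\begin{equation}
\bigl|\langle r|e^{-iJ_{\widetilde X}t_0}|s\rangle\bigr|^2\ge1-\bigl(\sqrt\varepsilon+C\Delta\,t_0\bigr)^2.
\end{equation}
At fixed fidelity it suffices to place the atoms to within a fraction of order $1/\log L$ of the minimum spacing, even if the errors are correlated in the worst way. By the same argument, errors of order $1/\log L$ in the transition frequencies are tolerated.

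The result has limits. Unlike that of Ref.~\cite{Messina}, the transfer is not exact, although its error is arbitrarily small. We claim optimality in $L$ only: with freely engineered couplings the time depends more weakly on the error, as $\varepsilon^{-1/2}\log L$ \cite{Yuan}. The lower bound concerns a single conserved excitation and says nothing about driven many-body protocols. Finally, the proof establishes that the positions exist without listing them, and its constants have not been optimized. The theorem identifies the fastest possible scaling, and does not say at which size a cascade overtakes a chain.

As for radiative effects, eq.~\eqref{H} is a near-field Hamiltonian and applies only to arrays smaller than the transition wavelength. The logarithmic law is therefore not in conflict with the finite speed of light. With $k_0=\omega a/c_0$, the leading retardation correction to $J(\mathbf r)$ is of order $k_0^2/|\mathbf r|$, and its sum over the array is $O(k_0^2L^2)$. The collective decay rate of one excitation is at most $N\Gamma_0$, which is $O(k_0^3L^3)$ in our units. Both effects are small during the transfer when $(k_0L)^2t_0\ll1$. This condition favors microwave transitions, such as those of Rydberg atoms and polar molecules, whose wavelengths exceed typical interparticle spacings by three or more orders of magnitude.

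\end{document}
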